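# Maximum Model Counting in SMT and the Limits of Value Estimation for Probabilistic Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The value of a loop-free probabilistic program over linear real arithmetic can be approximated with an SMT solver, provided that nondeterministic choices may inspect all random outcomes. Applications in security and distributed computing call for choices that see only part of the state. We show that no algorithm approximates the value of such programs.

With two choices from finite sets, telling value 1 from value at most $\varepsilon$ is equivalent to the halting problem, and a constant gap remains when both choices are single bits. With two real-valued choices, a constant-gap version is $\Sigma^1_1$-complete, and so lies outside the arithmetical hierarchy. In contrast, if every choice sees what the preceding one saw, the value can be computed to any precision. The lower bounds come from model counting in linear real arithmetic with uninterpreted functions, where the count is maximized over all interpretations.

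**Keywords:** #SMT · maximum model counting · probabilistic programming · partial information · multi-prover games · undecidability

## 1 Introduction

Quantitative questions about programs often reduce to measuring the set of models of a formula. Chistikov, Dimitrova, and Majumdar [1] reduced the approximate version of this problem, #SMT, to satisfiability. They used the reduction to estimate the *value* of a loop-free probabilistic program with nondeterminism, that is, its best achievable probability of acceptance.

In their semantics, nondeterminism is resolved after all random outcomes are known. As they point out, this is unrealistic in security, where a scheduler that reads secret coins can break a correct protocol [2]. They also consider a synthesis problem, in which the choices are fixed in advance, and leave its approximation for future work.

These two settings are the extremes of a natural general model, in which each choice is a function of a declared list of observations. Over Boolean variables this model is decidable, and solvers for it exist [4, 5]. Over the reals one would expect discretization to work, because the program is linear, all values are bounded, there are no loops, and an additive error is allowed.

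We show that neither discretization nor any other method works, and we determine the degree of unsolvability. A program has *perfect recall* if each choice sees everything that the preceding choice saw.

| Approximating the value | Finite choices | Real-valued choices |
|---|---|---|
| With perfect recall | computable | computable |
| In general, and already with two choices | RE-complete | $\Sigma^1_1$-complete |

Thus value estimation under partial information does not reduce to SMT for any decidable theory. For real-valued choices, even an oracle for the full first-order theory of $(\mathbb N,+,\times)$ is insufficient.

### Techniques

A reduction to an approximation problem has to tolerate errors on a set of constant measure. The usual simulation of a machine, with one step for each region of space, does not, because most regions are tiny. We use algebraic identities instead. If these hold at most points, then they determine an exact solution.

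For finite choices, an unbounded integer $u$ is stored as a low-precision table of the map $x\mapsto ux \bmod 1$. Linearity testing [14, 15] checks such tables and sums of the stored integers. Products are checked through the carries of addition modulo 1. This encodes Hilbert's tenth problem.

For real-valued choices, we read a real number as an infinite sequence of digits in rapidly growing bases, and let functions act on these digits as infinite triangular matrices. A self-referential test turns identities that hold at most points into identities that hold along every orbit, with no accumulation of error. These identities describe an infinite run of a counter machine. Boundedness of the functions then forces the run to make progress infinitely often.

### Counting with unknown functions

Maximum model counting [3] asks for the values of some variables that maximize the model count over the others. Dependency stochastic SAT [4] and DQMax#SAT [5] maximize over Boolean functions with prescribed arguments. We study the analogous problem for linear real arithmetic with uninterpreted functions, a theory whose quantifier-free satisfiability problem is in NP.

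In control theory, the same question is a finite-horizon team problem. Finite versions are NEXP-complete [6]. For broad classes of continuous teams, the values of finite quantizations converge to the optimum [7]. They converge for our programs with finite choices too, but our results rule out any computable rate.

### Related work

Inapproximability under partial-information schedulers is known for systems with runs of unbounded length [8]. High degrees of unsolvability are known for probabilistic programs with loops [9, 10]. Both kinds of result rely on unbounded execution, which our programs lack.

A program with two independent finite choices is a classical two-prover game with real-valued questions. Finite questions give the class NEXP [11], and entanglement gives RE [12]. We show that real-valued questions give RE without entanglement.

The closest work in technique is the recent preprint [13] on entangled games. It encodes rational solutions of polynomial systems as low-precision tables on a cyclic group whose order depends on the solution, and checks them with a constant gap. The test in subsection 3.1 is of the same kind, and we claim no priority for that idea. Our version uses one fixed continuous distribution, from which a classical program can sample. The role of group cohomology in functional equations on compact groups, which underlies our carry test, was developed by Austin [16].

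The use of recurring computations for $\Sigma^1_1$-hardness follows Harel [17]. The passage from a test to two provers is standard [18], and we amplify the gap by parallel repetition [19, 20]. We know of no earlier counterpart to the construction in subsections 3.2 and 3.3.

### Contributions

1. Approximate maximum model counting is RE-complete for functions with finite ranges, already with three real variables (Theorem 1).
2. It is $\Sigma^1_1$-complete for real-valued functions, already with four real variables (Theorem 2).
3. Both results transfer to loop-free programs with two choices, whereas perfect recall makes the value computable (Theorem 3).

## 2 The Maximum Model Counting Problem

### Preliminaries: Gap Problems

Suppose that each instance of a problem has a value in $[0,1]$. For rationals $c>s$, the problem $\mathrm{Gap}(c,s)$ is to distinguish value at least $c$ from value at most $s$. It *belongs* to a class if some set in that class contains all instances of the first kind and none of the second. It is *complete* if, in addition, every set in the class has a computable many-one reduction to it.

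RE is the class of recursively enumerable sets. The class $\Sigma^1_1$ consists of the sets definable by an arithmetical formula preceded by an existential quantifier over integer sequences. A $\Sigma^1_1$-complete problem cannot be solved with any arithmetical oracle [22].

### Formulas and Maximum Model Counts

*Terms* are built from variables and rational constants by addition, multiplication by rationals, if-then-else, and applications of *function symbols*. Each symbol has a *range*, which is a finite set of rationals or the interval $[0,1]$. A *formula* is a Boolean combination of comparisons between terms. It is *flat* if no application occurs inside an argument of another.

Variables range over $[0,1)$, so every term is bounded. Rounding and reduction modulo 1 can therefore be expressed by finite case distinctions. We write $x\oplus y=(x+y)\bmod 1$.

An *interpretation* $F$ assigns to each symbol a Borel function with values in its range. Let $\mathsf{mc}(\varphi,F)$ be the volume of the set of points that satisfy $\varphi$ under $F$. The *maximum model count* of $\varphi$ is
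$$\mathsf{Mc}(\varphi)=\sup_F\ \mathsf{mc}(\varphi,F).$$

*Example 1.* Let $f$ have range $\{0,1\}$, and consider the formula $(f(\cdots)=1)\leftrightarrow(x<y)$. Its maximum model count is $1$ if the arguments of $f$ are $x$ and $y$. It is $3/4$ if the only argument is $x$, and $1/2$ if there are no arguments. ∎

### Approximate Maximum Model Counting

**Theorem 1.** *For formulas with finite ranges, $\mathrm{Gap}(1,1-1/2000)$ is RE-complete. It is hard already for flat formulas with three variables and a fixed number of applications.*

**Theorem 2.** *There is a rational $\delta>0$ such that, for arbitrary formulas, $\mathrm{Gap}(1,1-\delta)$ is $\Sigma^1_1$-complete. It is hard already for formulas with four variables and a fixed number of applications, all with range $[0,1]$.*

A conjunction of $t$ copies of $\varphi$, over disjoint variables and symbols, has maximum model count $\mathsf{Mc}(\varphi)^t$. With more variables, both theorems therefore give hardness of $\mathrm{Gap}(1,\varepsilon)$ for every rational $\varepsilon\in(0,1)$.

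## 3 Proof Techniques

This section proves the two lower bounds. The upper bounds are in Appendix A.1. All variables in probability statements are independent and uniform on $[0,1)$.

### 3.1 Functions with finite ranges

By the theorem of Davis, Putnam, Robinson, and Matiyasevich [21], every recursively enumerable set is the set of parameters $N$ for which a fixed polynomial equation has an integer solution. Apply this to the halting problem and name all subterms. We obtain a fixed system $\mathcal S_N$ in integer unknowns $u_i$, with equations of the forms
$$u_i=n\quad(n\in\{1,N\}),\qquad u_i+u_j=u_l,\qquad u_iu_j=u_l,$$
whose solvability, given $N$, is RE-complete.

Let $M=1024$ and $D=\{0,1/M,\dots,(M-1)/M\}$. Write $X\approx0$ if $X$ is within $3/M$ of an integer. For a real-valued function $g$ on $[0,1)$, put
$$\partial g=g(y)+g(w)-g(y\oplus w).$$
The *carry* $c=y+w-(y\oplus w)\in\{0,1\}$ is the result of applying $\partial$ to the identity function.

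The formula $\varphi_N$ has variables $x,y,w$. It has a unary symbol $f_i$ for each unknown and a binary symbol $K$ for each product equation, all with range $D$. It is the conjunction of the following checks.

- **(C1)** For each unknown: $f_i(x)+f_i(w)-f_i(x\oplus w)\approx0$.
- **(C2)** For each product equation: $K(y,x)+K(y,w)-K(y,x\oplus w)\approx0$.
- **(C3)** For each equation $u_i=n$: $f_i(x)-nx\approx0$.
- **(C4)** For each equation $u_i+u_j=u_l$: $f_i(x)+f_j(x)-f_l(x)\approx0$.
- **(C5)** For each equation $u_iu_j=u_l$, with $b\in\{-1,0,1,2\}$ the integer nearest to $\partial f_i$ (ties rounded down):
$$K(y,x)+K(w,x)-K(y\oplus w,x)-c\,f_l(x)+b\,f_j(x)\approx0.$$

The formula is flat, and its number of applications does not depend on $N$.

We use one observation about $b$ twice. Given an integer $u_i$, write
$$f_i(y)=u_iy-\ell(y)+\theta(y),\qquad \ell(y)\in\mathbb Z,\quad|\theta(y)|\le1/2,$$
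with $\ell$ Borel. Then $\partial f_i=u_ic-\partial\ell+\partial\theta$. Hence, if $|\theta|<1/6$ at $y$, $w$, and $y\oplus w$, then
$$b=u_ic-\partial\ell.\tag{1}$$

**Completeness.** Suppose $(u_i)$ solves $\mathcal S_N$. Let $f_i(x)$ be an element of $D$ nearest to $u_ix$ modulo 1. For a product equation put $k=u_j\ell$, and let $K(y,x)$ be an element of $D$ nearest to $k(y)x$ modulo 1.

Equation (1) holds everywhere, so $\partial k=u_lc-u_jb$. Without rounding, the left-hand side of every check would therefore be an integer. Rounding changes it by at most $6/(2M)$. Hence $\mathsf{Mc}(\varphi_N)=1$.

**Soundness.** Put $e(t)=\exp(2\pi\mathrm it)$. For a real random variable $X$, let
$$\langle X\rangle=\bigl(\mathsf E\,|e(X)-1|^2\bigr)^{1/2}.$$
Three facts follow from the definition.

- **(a)** $\langle X\pm Y\rangle\le\langle X\rangle+\langle Y\rangle$. If $Z$ is integer-valued and $|Z|\le z$, then $\langle ZX\rangle\le z\langle X\rangle$.
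- **(b)** If $Z$ is integer-valued and independent of $x$, then $\langle Zx\rangle^2=2\Pr[Z\ne0]$.
- **(c)** The probability that $X$ is at distance at least $1/6$ from $\mathbb Z$ is at most $\langle X\rangle^2$.

The first lemma is the Fourier analysis of linearity testing [15], carried out on the circle.

**Lemma 1.** *For every Borel $K\colon[0,1)^2\to\mathbb R$ there is a Borel $k\colon[0,1)\to\mathbb Z$ with*
$$\langle K(y,x)-k(y)x\rangle\le\langle K(y,x)+K(y,w)-K(y,x\oplus w)\rangle.$$
*If $K$ does not depend on $y$, then $k$ is constant.*

*Proof.* Fix $y$ and let $H(x)=e(K(y,x))$. Then
$$\mathsf E\,H(x)H(w)\overline{H(x\oplus w)}=\sum_{n\in\mathbb Z}|\hat H(n)|^2\hat H(n),\qquad\sum_n|\hat H(n)|^2=1.$$
So for some $n$, the real part of $\hat H(n)$ is at least that of the left-hand expectation. Let $k(y)$ be the first such $n$ in a fixed enumeration of $\mathbb Z$. Now use $|e(t)-1|^2=2-2\,\mathrm{Re}\,e(t)$ and average over $y$. ∎

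The second lemma says that a nonzero multiple of the carry cannot be imitated by an integer-valued function.

**Lemma 2.** *Let $g\colon[0,1)\to\mathbb Z$ be Borel and let $d\in\mathbb Z$. If $\Pr[\partial g=dc]\ge9/10$, then $d=0$.*

*Proof.* Put $\psi(y)=g(y)-dy$ and $\chi(t)=\mathsf E\,e(t\psi(y))$. With probability at least $9/10$ we have $\psi(y)+\psi(w)=\psi(y\oplus w)$. Since $y\oplus w$ is uniform,
$$|\chi(t)^2-\chi(t)|\le1/5\quad\text{for all }t.$$
If $|\chi(t)|=1/2$, the left-hand side is at least $1/4$. As $\chi$ is continuous and $\chi(0)=1$, it follows that $|\chi(t)|>1/2$ for all $t$.

Suppose $d\ne0$. For a null set $A$, the event $\psi(y)\in A$ implies $dy\in\mathbb Z-A$ and so has probability zero. Thus $\psi(y)$ has a density. By the Riemann–Lebesgue lemma $\chi(t)\to0$ as $t\to\infty$, a contradiction. ∎

Now suppose that some interpretation has model count above $1-1/2000$. Put $\eta=1/20$. The left-hand side $X$ of every check satisfies
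$$\langle X\rangle^2\le(6\pi/M)^2+4/2000<\eta^2.$$
By Lemma 1, checks (C1) and (C2) give integers $u_i$ and integer-valued functions $k$ with
$$\langle f_i(x)-u_ix\rangle\le\eta,\qquad\langle K(y,x)-k(y)x\rangle\le\eta.$$

We claim that $(u_i)$ solves $\mathcal S_N$. Checks (C3) and (C4), together with (a), give $\langle(u_i-n)x\rangle\le2\eta$ and $\langle(u_i+u_j-u_l)x\rangle\le4\eta$. By (b), these coefficients vanish.

For a product equation, (C5) and (a) give
$$\langle(\partial k-u_lc+u_jb)\,x\rangle\le\eta+3\eta+\eta+2\eta=7\eta.$$
The coefficient of $x$ depends only on $y$ and $w$. By (b), it is nonzero with probability at most $49\eta^2/2$. By (c), equation (1) fails with probability at most $3\eta^2$. These two probabilities sum to less than $1/10$, and outside both events
$$\partial(k-u_j\ell)=(u_l-u_iu_j)\,c.$$
Lemma 2 yields $u_l=u_iu_j$. This proves the lower bound in Theorem 1.

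### 3.2 Real-valued functions

We now show how to test identities between infinite matrices. A *presentation* $\Pi$ consists of:

- a finite set $\Gamma$ of *generators*;
- finitely many *relations* $\sum_j\lambda_jw_j=0$, where $\lambda_j\in\mathbb Q$ and each $w_j$ is a word of length 1 or 2 over $\Gamma$;
- finitely many *independent tuples* $(a_1,\dots,a_p)$ of generators, where $p\in\{1,2\}$ and at least one tuple has $p=1$.

Words act from right to left. Longer words can be accommodated by introducing new generators as names for products.

A *matrix model* of $\Pi$ assigns to each generator a strictly lower triangular matrix, indexed by the positive integers, with nonnegative rational entries. The relations must hold. For each independent tuple, the columns of $a_1,\dots,a_p$ must be positive multiples of pairwise distinct unit vectors.

A *real model of order $m$* is a set $U\subseteq[-1/4,1/4]$, containing $0$ and some nonzero number, with a map $a\colon U\to U$ for each generator. It must satisfy three conditions.

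- **(R1)** The relations hold at every point of $U$.
- **(R2)** For each independent tuple, $(u_1,\dots,u_p)\mapsto\sum_ia_iu_i$ is injective on $U^p$.
- **(R3)** If $u_1,\dots,u_n\in U$, $n\le m$, and $\sum_j\pm u_j=0$, then $\sum_j\pm au_j=0$ with the same signs, for every generator $a$. In particular, $a0=0$.

The formula $\varphi_\Pi$ has variables $s,s',r,r'$. For each $a\in\Gamma$, let $F_a$ stand for one quarter of a unary symbol with range $[0,1]$. For each independent tuple, let $L$ be a tuple of $p$ further unary symbols with range $[0,1]$. Define
$$\nabla_uF(r)=F(r\oplus u)-F(r),\qquad a(s,r)=F_a(s),\qquad ba(s,r)=\nabla_{F_a(s)}F_b(r).$$
The formula is the conjunction of the following checks.

- **(i)** $ba(s,r)=ba(s,r')$ for all $a,b\in\Gamma$.
- **(ii)** $\sum_j\lambda_jw_j(s,r)=0$ for each relation.
- **(iii)** For each independent tuple, $L(F_{a_1}(s))=s$ if $p=1$, and $L(F_{a_1}(s)+F_{a_2}(s'))=(s,s')$ if $p=2$.

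**Lemma 3.** *If $\Pi$ has a matrix model, then $\mathsf{Mc}(\varphi_\Pi)=1$.*

*Proof.* Dividing the $j$th basis vector by $m_j$ multiplies the entry $a_{jk}$ by $m_j/m_k$. Since $a_{jk}=0$ for $k\ge j$, we can choose positive integers $m_j$ inductively so that all entries become integers.

Fix $0<\zeta\le1/4$. Choose integers $B_1,B_2,\dots$ inductively with
$$B_j\ge2^j(C_j+1)/\zeta,\qquad\text{where }C_j=\sum_{a\in\Gamma}\sum_{k<j}a_{jk}B_k.$$
For a sequence $v$, put $\nu(v)=\sum_jv_j/(B_1\cdots B_j)$. Every $s\in[0,1)$ equals $\nu(\hat s)$ for a unique sequence of digits $0\le\hat s_j<B_j$ that is not eventually $B_j-1$. If $s$ is uniform, so is each digit. Define
$$F_a(s)=\nu(a\hat s).$$
Since $(a\hat s)_j\le C_j$, we have $0\le F_a(s)\le\zeta$.

Call $r$ *safe* if $\hat r_j+C_j<B_j-1$ for all $j$. The probability that $r$ is not safe is at most $\sum_j(C_j+1)/B_j\le\zeta$. If $r$ is safe, then adding $F_a(s)$ to $r$ causes no carries, so the digit sequence of $r\oplus F_a(s)$ is $\hat r+a\hat s$. Consequently $ba(s,r)=\nu(ba\hat s)$. Checks (i) and (ii) therefore hold whenever $r$ and $r'$ are safe.

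For an independent tuple, the digit sequence of $\sum_iF_{a_i}(s_i)$ is $\sum_ia_i\hat s_i$. Each digit of each $s_i$ occurs in it at a fixed position, multiplied by a fixed positive integer. Reading off these digits gives a Borel function $L$ that always satisfies (iii).

The model count is at least $1-2\zeta$, and $\zeta$ was arbitrary. ∎

**Lemma 4.** *Let $m\ge3$. If $\mathsf{Mc}(\varphi_\Pi)>1-1/(64m)$, then $\Pi$ has a real model of order $m$.*

*Proof.* Put $\kappa=1/(8m)$, and fix an interpretation under which the formula fails with probability less than $\kappa/8$.

For $\theta<1/2$, call a real number $u$ *$\theta$-regular* if there are numbers $b[u]$, $b\in\Gamma$, with
$$\Pr_r\bigl[\nabla_uF_b(r)=b[u]\text{ for all }b\bigr]\ge1-\theta.$$
These numbers are unique and do not depend on $\theta$. Let $U$ be the set of $\kappa$-regular numbers in $[-1/4,1/4]$, and define $au=a[u]$. Clearly $0\in U$.

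*Additivity.* We have $\nabla_{u+v}F(r)=\nabla_uF(r)+\nabla_vF(r\oplus u)$ and $\nabla_{-u}F(r)=-\nabla_uF(r\oplus(-u))$. Every translate of $r$ is uniform. So if $u_1,\dots,u_n$ are $\theta$-regular and $v=\sum_j\pm u_j$, then
$$\Pr_r\Bigl[\nabla_vF_b(r)=\sum_j\pm b[u_j]\text{ for all }b\Bigr]\ge1-n\theta.\tag{2}$$
Taking $v=0$ gives (R3). Also, if $u$ and $v$ are $\kappa/2$-regular, then $u-v$ is $\kappa$-regular and $b[u-v]=b[u]-b[v]$.

*Good points.* Call $s$ *good* if, given $s$, the formula fails with probability at most $\kappa/2$. By Markov's inequality, $s$ is good with probability at least $3/4$.

For a good $s$, fix $s'$ and $r'$ so that the formula holds for a fraction at least $1-\kappa/2$ of all $r$. By (i), every $F_a(s)$ is $\kappa/2$-regular, and $b[F_a(s)]=ba(s,r)$ for all these $r$. Put $a^*(s)=F_a(s)$ and $(ba)^*(s)=b[F_a(s)]$. Then (ii) gives, for each relation,
$$\sum_j\lambda_jw_j^*(s)=0.\tag{3}$$

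*Closure and (R1).* Let $u\in U$. Since $1/4+1/4+\kappa<1$, there is an $s$ such that both $s$ and $s\oplus u$ are good and
$$a[u]=F_a(s\oplus u)-F_a(s)\quad\text{for all }a.$$
Thus $a[u]$ is a difference of two $\kappa/2$-regular numbers from $[0,1/4]$, and it belongs to $U$. Moreover, $wu=w^*(s\oplus u)-w^*(s)$ for every word $w$ of length 1 or 2. Subtracting (3) at $s$ from (3) at $s\oplus u$ gives (R1).

*Condition (R2).* Suppose $\sum_ia_iu_i=\sum_ia_iv_i$, with $u_i,v_i\in U$. Choose $s_1,\dots,s_p$ at random. Except with probability at most $\kappa/4+2p\kappa<1$, check (iii) holds at both $(s_i\oplus u_i)_i$ and $(s_i\oplus v_i)_i$, and
$$F_{a_i}(s_i\oplus u_i)=F_{a_i}(s_i)+a_iu_i,\qquad F_{a_i}(s_i\oplus v_i)=F_{a_i}(s_i)+a_iv_i$$
for all $i$. In that case $L$ receives the same argument at both points. Hence $s_i\oplus u_i=s_i\oplus v_i$. As $|u_i-v_i|\le1/2$, we get $u_i=v_i$.

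*A nonzero element.* Take an independent tuple $(a)$. By (iii), $F_a$ is injective on a positive-measure set of good points. Its values there belong to $U$. ∎

The closure step is what makes infinite computations testable. The error bound for $a[u]$ comes from two good points and is not inherited from $u$. The generators can therefore be iterated without limit.

### 3.3 From counter machines to presentations

We use nondeterministic counter machines that start in a state $q_0$ with all counters zero. An ordinary transition increments a counter, decrements a positive counter, or tests a counter for zero. One special transition $t_*$ changes no counter and is enabled only when counter 1 equals the input $N$. A subset $\Delta_0$ of the set $\Delta$ of transitions is *marked*. A run is *recurring* if it takes marked transitions infinitely often.

The set of $N$ for which the $N$th primitive recursive tree has an infinite path is $\Sigma^1_1$-complete [22]. Fix a machine that works as follows. It increments counters 1 and 2 equally often, and then takes $t_*$ once. It then guesses a path entry by entry, checks that each prefix is in the tree, and takes a marked transition after each successful check.

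For this machine, the existence of a recurring run on input $N$ is $\Sigma^1_1$-complete. Counters 1 and 2 are equal whenever the machine is in the source state of $t_*$.

The presentation $\Pi_N$ has generators $B,I,R$, a generator $X_t$ for each transition, and generators $A_i,G_i$ for each counter. Its independent tuples are $(I)$, $(R)$, and all $(A_i,B)$. With $J=|\Delta|+1$, its relations are as follows.

- **(M1)** $X_{t'}X_t=0$ if $t'$ does not start where $t$ ends, and $X_tI=0$ if $t$ does not start in $q_0$.
- **(M2)** Every $X_t$ commutes with $B$ and with every $A_i$.
- **(M3)** $G_iI=BI$.
- **(M4)** $G_iX_t=A_iX_tG_i$ if $t$ increments counter $i$; $\ A_iG_iX_t=X_tG_i$ if $t$ decrements it; and $G_iX_t=X_tG_i$ otherwise. If $t$ tests counter $i$ for zero, then also $G_iX_t=BX_t$.
- **(M5)** $A_2=2A_1$, $\ A_1A_2=A_2A_1$, and $G_2X_{t_*}=2^NG_1X_{t_*}$.
- **(M6)** $J\cdot R=\sum_{t\in\Delta_0}BX_t+\sum_{t\notin\Delta_0}A_1RX_t$.

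Only the coefficient $2^N$ depends on the input. Put $m=2|\Delta|+1$.

**Lemma 5.** *If there is a recurring run on input $N$, then $\Pi_N$ has a matrix model.*

*Proof.* Let $t_1,t_2,\dots$ be the run, and let $c_i(k)$ be the value of counter $i$ after $k$ steps. Take basis vectors $[k,w]$, where $k\ge0$ and $w\in\{\mathsf a,\mathsf b\}^*$. Enumerate them in order of $k+|w|$. Define
$$X_t[k,w]=\begin{cases}[k+1,w]&\text{if }t=t_{k+1},\\0&\text{otherwise,}\end{cases}\qquad B[k,w]=[k,\mathsf bw],\qquad I[k,w]=[0,\mathsf a^k\mathsf bw],$$
$$A_i[k,w]=[k,\mathsf aw]\ \ (i\ne2),\qquad A_2=2A_1,\qquad G_i[k,w]=A_i^{c_i(k)}B[k,w],$$
$$R[k,w]=J^{-n-1}[k+n+1,\mathsf a^n\mathsf bw],$$
where $n\ge0$ is least such that $t_{k+n+1}$ is marked.

Every nonzero image has a larger value of $k+|w|$, so the matrices are strictly lower triangular. Relations (M1)–(M5) hold because the run is legal. For (M6), apply the right-hand side to $[k,w]$. It gives $[k+1,\mathsf bw]$ if $n=0$ and $A_1R[k+1,w]$ if $n>0$. In both cases this equals $J\cdot R[k,w]$.

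The pair $(k,w)$ can be recovered from its image under each of $I$, $R$, $A_i$, and $B$. The images under $A_i$ and $B$ begin with different letters. This gives the independence conditions. ∎

**Lemma 6.** *If $\Pi_N$ has a real model of order $m$, then there is a recurring run on input $N$.*

*Proof.* By (R2), the maps $I,R,A_i,B$ are injective, and $A_iu=Bv$ implies $u=v=0$.

Say that a nonzero $v\in U$ *represents* a reachable configuration, with state $q$ and counter values $c_i$, if $X_tv=0$ for every $t$ not starting in $q$, and
$$G_iv=A_i^{c_i}Bv\quad\text{for all }i.$$
By (M1) and (M3), $Iu$ represents the initial configuration for every nonzero $u\in U$.

*Claim 1. If $v$ represents a configuration and $v'=X_tv\ne0$, then $t$ is enabled and $v'$ represents the successor.*

The transition starts in the current state, and (M1) gives the state condition for $v'$. By (M2), $X_tG_iv=A_i^{c_i}Bv'$. With (M4), this handles incremented and unchanged counters. Three kinds of transition need a further argument.

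- If $t$ decrements counter $i$, then $A_iG_iv'=A_i^{c_i}Bv'$. The case $c_i=0$ would force $v'=0$. So $c_i\ge1$, and we can cancel $A_i$.
- If $t$ tests counter $i$ for zero, then $Bv'=A_i^{c_i}Bv'$. The case $c_i\ge1$ would force $v'=0$.
- If $t=t_*$, then $c_1=c_2=c$ for some $c$. The first two relations of (M5) give $A_2^{n+1}u=2A_2^nA_1u$, and so $A_2^cu=2^cA_1^cu$ for all $u\in U$ by induction. The third gives $2^cA_1^cBv'=2^NA_1^cBv'$. As $A_1^cBv'\ne0$, we obtain $c=N$.

*Claim 2. For every nonzero $v\in U$ there are transitions $t_1,\dots,t_n$, with $t_n$ marked, such that $X_{t_n}\cdots X_{t_1}v\ne0$.*

Suppose not. Let $S$ be the supremum of $|A_1^nRX_{t_n}\cdots X_{t_1}v|$ over all $n\ge0$ and all sequences of $n$ transitions. These numbers lie in $U$, so $S\le1/4$.

For $v'=X_{t_n}\cdots X_{t_1}v$, the marked terms of (M6) vanish, which leaves
$$J\cdot Rv'=\sum_{t\notin\Delta_0}A_1RX_tv'.$$
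Writing the left-hand side as $J$ equal summands, we have an equation with at most $m$ terms from $U$. By (R3), we may apply $A_1$ to it $n$ times:
$$J\cdot A_1^nRv'=\sum_{t\notin\Delta_0}A_1^{n+1}RX_tv'.$$
Hence $JS\le|\Delta|S$, and $S=0$. The case $n=0$ gives $Rv=0$, contradicting the injectivity of $R$.

In Claim 2 all intermediate values are nonzero, because $X_t0=0$. By Claim 1, every represented configuration therefore leads to another one through a finite run that ends with a marked transition. Concatenating such runs gives a recurring run. ∎

Lemmas 3–6 prove the lower bound in Theorem 2, with $\delta=1/(64m)$.

## 4 A Worked Example

We illustrate check (C5) on the equation $2\cdot3=6$, ignoring rounding. The tables for the three integers are $2x$, $3x$, and $6x$ modulo 1. Here $\ell(y)=\lfloor2y\rfloor$, so the auxiliary table $K(y,\cdot)$ stores the integer $k(y)=3\lfloor2y\rfloor$. In effect, the check compares $\partial k$ with $6c-3b$.

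| $y$ | $w$ | $y\oplus w$ | $c$ | $b$ | $\partial k$ | $6c-3b$ |
|---|---|---|---|---|---|---|
| 0.1 | 0.2 | 0.3 | 0 | 0 | 0 | 0 |
| 0.3 | 0.4 | 0.7 | 0 | 1 | −3 | −3 |
| 0.4 | 0.9 | 0.3 | 1 | 1 | 3 | 3 |
| 0.6 | 0.7 | 0.3 | 1 | 0 | 6 | 6 |

To certify $2\cdot3=7$, an interpretation would need an integer-valued $k'$ with $\partial k'=7c-3b$ at most points. The difference $g=k'-k$ would then satisfy $\partial g=c$ at most points. The function $g(y)=y$ does satisfy this equation, but it is not integer-valued. Lemma 2 shows that no integer-valued function comes close.

The formula never computes the integers themselves. They appear only as frequencies of the tables, and no computable bound on these frequencies exists. This is why no computable discretization is fine enough.

## 5 Value Estimation under Partial Information

### 5.1 Syntax and semantics

A *program* is a finite sequence of statements, each assigning a fresh variable or tuple of variables:

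- $x\sim\mathsf{Uniform}(0,1)$;
- $x:=t$, where $t$ is a term without function symbols;
- $z:=\mathsf{choose}(D\mid y_1,\dots,y_k)$, where $D$ is a finite set of rational vectors or a cube $[0,1]^d$, and the *observations* $y_i$ are earlier variables.

The program ends by accepting if a given linear condition holds, and rejecting otherwise. Uniform samples from finite sets are obtained by thresholding. We omit conditioning, which the lower bounds do not need.

A *scheduler* assigns to each choice a Borel function from its observations to $D$. The *value* $\mathsf{val}(\mathcal P)$ is the supremum, over schedulers, of the probability of acceptance. Adversarial schedulers are treated by exchanging acceptance and rejection.

A program has *perfect recall* if the observations of each choice include those of the preceding choice. The semantics of [1] corresponds to drawing all samples first and letting every choice observe all of them. In the synthesis problem of [1], choices observe nothing. Both cases have perfect recall.

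### 5.2 From model counting to value estimation

A program is a formula in which each choice has its own function symbols. So the upper bounds of Theorems 1 and 2 apply to programs. For the lower bounds, we must remove the repeated use of a symbol.

Let $\varphi(x)$ have $k$ applications, all with range $D$, listed with inner applications first. Replace them by variables $z_1,\dots,z_k$ to obtain $\varphi'(x,z)$. Let $o_j(x,z)$ be the name of the $j$th symbol together with its arguments, padded to a common length. It depends only on $x$ and $z_1,\dots,z_{j-1}$. The program $\mathcal P_\varphi$ is:

1. Sample $x$ uniformly.
2. $z:=\mathsf{choose}(D^k\mid x)$.
3. Sample $j$ uniformly from $\{1,\dots,k\}$, and set $o:=o_j(x,z)$.
4. $b:=\mathsf{choose}(D\mid o)$.
5. Accept if $\varphi'(x,z)$ holds and $z_i=b$ for every $i$ with $o_i(x,z)=o$.

**Lemma 7.** $\mathsf{Mc}(\varphi)\le\mathsf{val}(\mathcal P_\varphi)\le1-(1-\mathsf{Mc}(\varphi))/k$.

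*Proof.* A strategy for the second choice is an interpretation $F$. If the first choice reports the true values of the applications under $F$, the program accepts exactly when $\varphi$ holds. This gives the first inequality.

Now let $x$ violate $\varphi$ under $F$. If $z$ lists the true values, the program rejects. Otherwise, let $z_i$ be the first false entry. Its arguments are computed correctly, so the program rejects when $j=i$. This gives the second inequality. ∎

Call a program *static* if no observation depends on a choice. If $\varphi$ is flat, then $\mathcal P_\varphi$ is static.

**Theorem 3 (complexity of value estimation).** *Let $\varepsilon\in(0,1)$ be rational.*

1. *For programs with finite choices, $\mathrm{Gap}(1,\varepsilon)$ is RE-complete. It is hard already for static programs with two choices.*
2. *There are rationals $c>s$ such that $\mathrm{Gap}(c,s)$ is RE-complete for static programs with two choices, both from $\{0,1\}$.*
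3. *For arbitrary programs, $\mathrm{Gap}(1,\varepsilon)$ is $\Sigma^1_1$-complete. For some rational $\delta'>0$, the problem $\mathrm{Gap}(1,1-\delta')$ is $\Sigma^1_1$-complete for programs with two choices.*
4. *For programs with perfect recall, the value can be computed to any given additive error.*

*Proof.* Theorem 1 and Lemma 7 give part 1 with some constant gap. Parallel repetition lowers the second threshold to $\varepsilon$ and keeps the number of choices at two (Appendix A.2).

For part 2, take the flat formula $\varphi=\varphi_N$ of subsection 3.1. Write its $k$ applications in binary, as $n=10k$ bits. The program samples $x$, a uniform string $\alpha\in\{0,1\}^n$, and a uniform position $j\le n$. The first choice observes $(x,\alpha)$ and returns a bit $a$. The second observes the symbol, arguments, and bit index that correspond to $j$, and returns a bit $b$. If $a=0$, the program accepts with probability $1-1/n$. If $a=1$, it accepts when $\varphi'(x,\alpha)$ holds and $b=\alpha_j$.

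Fix the second strategy, which is an interpretation written in binary. Given $(x,\alpha)$, the answer $a=1$ wins with certainty if $\alpha$ is the true string and $\varphi$ holds at $x$. Otherwise it wins with probability at most $1-1/n$. The value is therefore exactly
$$1-\frac1n+\frac{2^{-n}}n\,\mathsf{Mc}(\varphi).$$
Since $n$ does not depend on $N$, part 2 follows from Theorem 1.

For part 3, Theorem 2 and Lemma 7 give $\delta'=\delta/k$. Running independent copies, each with its own pair of choices, raises the value to a power and gives $\mathrm{Gap}(1,\varepsilon)$.

Part 4 is proved in Appendix A.3. ∎

*Remark.* By part 1, no algorithm achieves any fixed additive error below $1/2$. Randomization and decidable oracles do not help, since one could enumerate coin sequences until one verdict has accumulated probability above $1/2$. Nor can one compute a grid on which some piecewise constant scheduler is nearly optimal. Such schedulers are finite in number, and each has a computable acceptance probability.

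## 6 Concluding Remarks

Loop-freeness and linearity do not make value estimation possible under partial information. Two choices with separate observations of continuous samples already make it undecidable. If the choices are real numbers, approximation is as hard as deciding whether a computable tree has an infinite path. A tool for this setting must restrict the flow of information, for instance to perfect recall, or give up completeness.

### Further directions

*Complexity under perfect recall.* The algorithm in Appendix A.3 uses quantifier elimination repeatedly. We make no claim about its efficiency.

*Real-valued choices.* With two such choices we obtain a constant gap, but not an arbitrarily small second threshold. We also do not know whether static programs suffice for $\Sigma^1_1$-hardness.

*Noise.* Our constructions use exact linear relations between observations. It would be useful to know which models of observation noise restore computability.

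## A Appendix: Technical proofs

### A.1 Upper bounds

We show that the condition $\mathsf{Mc}(\varphi)>q$, for rational $q$, is in RE when the ranges are finite, and in $\Sigma^1_1$ in general.

**Finite ranges.** Fix an interpretation $F$ and $\zeta>0$. For each symbol $f$, let $\mu_f$ be the sum of the distributions of its argument tuples, over all applications, when $\varphi$ is evaluated under $F$. This is a finite Borel measure. So $f$ agrees, outside a set of $\mu_f$-measure at most $\zeta$, with a step function whose steps are finitely many half-open rational boxes.

Replace every symbol by such a step function. By induction on nesting, the evaluation at $x$ is unchanged unless one of the original argument tuples falls into an exceptional set. The model count thus changes by at most $\zeta$ times the number of symbols.

Hence $\mathsf{Mc}(\varphi)$ is the supremum over step interpretations. These can be enumerated. Each turns $\varphi$ into a formula of linear arithmetic, whose volume is a computable rational number.

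**Arbitrary ranges.** Use the notation $\varphi'$ and $o_j$ of subsection 5.2. Call a compact set $C$ of pairs $(x,z)$ *consistent* if:

- its points lie in the domains of the variables and the ranges of the symbols, and satisfy $\varphi'$;
- for all $(x,z),(\tilde x,\tilde z)\in C$ and all $i,j$, the equality $o_i(x,z)=o_j(\tilde x,\tilde z)$ implies $z_i=\tilde z_j$.

We claim that $\mathsf{Mc}(\varphi)>q$ if and only if some consistent set has a projection to $x$ of volume greater than $q$.

Given an interpretation with model count above $q$, consider the Borel graph of the map from models $x$ to the values $z$ of the applications. Push Lebesgue measure forward to this graph. By inner regularity, the graph has a compact subset of measure above $q$, and this subset is consistent.

Conversely, let $C$ be consistent. The pairs $(o_j(x,z),z_j)$, for $(x,z)\in C$ and all $j$, form the graph of a partial function. This graph is $\sigma$-compact, because each $o_j$ is affine on finitely many semilinear pieces. The function is therefore Borel on a Borel domain, and we extend it by a constant for each symbol. By induction on nesting, evaluating $\varphi$ at $x$ reproduces $z$ whenever $(x,z)\in C$. This proves the claim.

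Encode $C$ by a sequence of rational open boxes whose union is its complement in a fixed bounding box. Consistency says that $C$ and $C\times C$ avoid certain semilinear sets. Each of these is an effective countable union of compact rational polytopes, and avoidance of one polytope is witnessed by finitely many boxes. The volume of the projection of $C$ is the limit of a decreasing sequence of rationals computable from the code. Both conditions are thus arithmetical in the code, and the condition $\mathsf{Mc}(\varphi)>q$ is $\Sigma^1_1$.

### A.2 Parallel repetition

We use Holenstein's form [20] of Raz's theorem. If a finite two-prover game has value $v$ and answer sets $A$ and $B$, then its $t$-fold parallel repetition has value at most
$$\bigl(1-(1-v)^3/6000\bigr)^{t/\log(|A||B|)}.$$

For flat $\varphi$ with a finite range, $\mathcal P_\varphi$ is a two-prover game $\mathcal G$ with questions $x$ and $o$ and finite answer sets. Its predicate is a Borel function of the questions and answers. We check that the bound extends to $\mathcal G$.

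Take increasingly fine finite partitions of the two question spaces that generate the Borel sets. The set of winning answer pairs is a function of the questions with finitely many values. It therefore agrees, with probability $1-o(1)$, with a function of the two cells in the $n$th partitions. This defines finite games $\mathcal G_n$ with $\mathsf{val}(\mathcal G_n)\le\mathsf{val}(\mathcal G)+o(1)$.

For fixed $t$, any Borel strategies for $\mathcal G^t$ agree with probability $1-o(1)$ with strategies that are constant on products of cells. So $\mathsf{val}(\mathcal G^t)\le\liminf_n\mathsf{val}(\mathcal G_n^t)$, and the bound follows.

The game $\mathcal G^t$ is again a static program with two finite choices, and it has value 1 if $\mathcal G$ does. The answer sets and the gap do not depend on $N$. A fixed $t$ therefore suffices for each $\varepsilon$.

### A.3 Perfect recall

Here *definable* means semialgebraic over $\mathbb Q$. We use decidability of the theory of the reals, together with uniform finiteness and definable choice [23].

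Draw all samples at the start, as a uniform point $\omega$ of a cube. Suppose there are $m$ choices. The $i$th observation is $o_i=O_i(\omega,z_1,\dots,z_{i-1})$, where $O_i$ is piecewise affine. Let $o_{m+1}\in\{0,1\}$ indicate acceptance. Under perfect recall, a choice can recompute all earlier choices. A scheduler is therefore the same as a family of Borel maps from histories $h_i=(o_1,z_1,\dots,o_i)$ to choices $z_i$.

**Conditional distributions.** Call a family of distributions *simplicial* if each member is a convex combination of a bounded number of uniform distributions on simplices, with weights and vertices definable in the parameter. We compute simplicial families $\beta_{h_i}$ such that, under every scheduler, $\beta_{h_i}$ is a conditional distribution of $\omega$ given $h_i$. For the empty history, triangulate the cube.

Suppose $\beta_{h_i}$ and $z_i$ are given. Since $z_i$ is a function of $h_i$, it carries no further information about $\omega$. Cut the simplices along the pieces of $O_{i+1}$, discard null parts, and triangulate. The map $O_{i+1}$ is then affine, up to a null set, on each resulting simplex $S_t$.

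The image of the weighted uniform measure on $S_t$ has a density $\rho_t$ with respect to Lebesgue measure on the affine hull $L_t$ of the image. The number $\rho_t(o)$ is proportional to the volume of the slice of $S_t$ above $o$, and the conditional distribution is uniform on that slice.

Given $o$, take the first $t$ that minimizes $\dim L_t$ subject to $\rho_t(o)>0$. Mix the slices of all $S_{t'}$ with $L_{t'}=L_t$, in proportion to $\rho_{t'}(o)$. If no such $t$ exists, use any fixed distribution. This gives a conditional distribution, because a different affine space of no greater dimension meets $L_t$ in a null subset of $L_t$.

Triangulating the slices gives $\beta_{h_{i+1}}$. The number of simplices is bounded in advance, and their volumes are given by determinants. All these operations are therefore effectively definable.

**Integration.** Given a definable $g(p,\omega)\in[0,1]$, a simplicial family $\beta_p$, and a rational $\zeta>0$, we can compute a definable function with values in $[0,1]$ that is within $\zeta$ of $\int g\,d\beta_p$ for all $p$.

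Indeed, the uniform distribution on a $d$-simplex is the image of that on $[0,1]^d$ under a piecewise affine map, obtained by sorting the coordinates. So it suffices to integrate over a cube. By uniform finiteness there is an integer $T$ such that, for all $p$ and along every axis-parallel line, the integrand has no sequence of more than $T$ alternating rises and falls. The decision procedure finds such a $T$ by search.

The variation along these lines is then at most $T$. Replacing one integral at a time by a sum shows that the average over a grid of mesh $1/n$ is within $dT/n$ of the integral. This average is definable.

**Backward induction.** Put $V_{m+1}(h_{m+1})=o_{m+1}$. For $i=m,\dots,1$, compute a definable $W_i(h_i,z_i)\in[0,1]$ within $\zeta$ of
$$\int V_{i+1}\bigl(h_i,z_i,O_{i+1}(\omega,z_1,\dots,z_i)\bigr)\,d\beta_{h_i}(\omega),$$
and put $V_i(h_i)=\sup_{z_i}W_i(h_i,z_i)$. Finally, compute a rational $V_0$ within $\zeta$ of $\mathsf E\,V_1(h_1)$.

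Every scheduler satisfies $\mathsf E\,V_{i+1}\le\mathsf E\,V_i+\zeta$. A definable scheduler that comes within $\zeta$ of each supremum satisfies $\mathsf E\,V_{i+1}\ge\mathsf E\,V_i-2\zeta$. Since $\mathsf E\,V_{m+1}$ is the probability of acceptance,
$$|\mathsf{val}(\mathcal P)-V_0|\le2(m+1)\zeta.$$
This proves part 4 of Theorem 3. ∎
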